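\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\bt}{\mathbf}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Interference Mitigation via Many Relays:\\ Degrees of Freedom and Approximate Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver with too few antennas to null its interference can borrow antennas from relays that reach it over digital links. With one relay, compress-and-forward is known to meet the cut-set bound to within a constant. This paper treats any number of relays, with arbitrary numbers of antennas and arbitrary link capacities. We determine the degrees of freedom (DoF) for every interference channel matrix and almost every signal channel matrix. The answer is a finite linear program over the subspaces of distributed zero-forcing combiners. Neither of the classical bounds is tight in general: compress-and-forward with Gaussian quantization can fall short by an arbitrarily large factor, and the cut-set bound can overestimate the DoF. Achievability rests on a scheme that we call quantization alignment, in which the relays forward residues modulo one of their observations, chosen so that the interference aligns and the signal does not. The converse is an entropy inequality of Brascamp--Lieb type and holds for all channel matrices. When the signal links undergo Rayleigh fading known only at the destination, the same linear program gives the capacity to within an additive constant, uniformly in the noise power and the link capacities. The DoF result extends to the region of a multiuser cloud radio access uplink under external interference.
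\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a dense wireless network, the disturbance at a receiver comes mostly from other transmitters. Nearby devices hear the same interferers, so their noises are strongly correlated. If they share their observations, the interference can be cancelled. The cost is the capacity of the links over which the observations are shared.

Ayoughi and Yu \cite{ay} quantified this cost for a single multiple-input multiple-output (MIMO) relay. At high signal-to-noise and interference-to-noise ratios, each relayed bit buys one bit of throughput, provided that the relay and the destination together have more antennas than the interferers. Otherwise the relay brings no gain in degrees of freedom (DoF). When there are many interferers, no single device meets this condition, and antennas have to be pooled from several relays. The same situation arises in the uplink of a cloud radio access network that is exposed to interference from outside the cluster.

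With several relays the difficulty changes. A zero-forcing combiner is now a sum of terms held by different relays, and each term must be compressed separately. Every term is dominated by interference, which cancels only after the link capacity has been spent. This paper determines how much of the link capacity must be lost in this way.

\subsection{Main Results}

Let the source, the destination and the interferers have $s$, $d$ and $t$ antennas, and let there be $K$ relays. Let $1/\rho$ be the background noise power, and let link $k$ have capacity $\alpha_k\log\rho$. The results are as follows.

\begin{itemize}
\item For every interference matrix and almost every signal matrix, the DoF is $\min\{s,\Phi(\alpha)\}$, where $\Phi$ is the value of a finite linear program that depends only on the interference matrix (Theorem~\ref{thm_main}). With several users, the DoF region is determined by the same $\Phi$ (Corollary~\ref{cor_mac}).

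\item The corresponding upper bound on capacity holds for all channel matrices, up to an additive constant (Theorem~\ref{thm_upper}). For multiple-antenna relays it can have a smaller pre-log than the cut-set bound (Corollary~\ref{cor_multi}).

\item The bound is attained by quantization alignment (Theorem~\ref{thm_ach}). With a single-antenna source and single-antenna relays, and $t>d$, Gaussian compress-and-forward spends at least $t-d+1$ relayed bits for each bit of throughput (Theorem~\ref{thm_cf}). Quantization alignment spends $K/(K-t+d)$ (Corollary~\ref{cor_single}). Hence the one-for-one exchange rate of \cite{ay} is recovered as $K$ grows, even though no relay is useful by itself.

\item If the signal links undergo Rayleigh fading, the upper bound is within an additive constant of the capacity for all link capacities (Theorem~\ref{thm_gap}).
\end{itemize}

These results approximate the capacity and do not give it exactly. For static channels the error is $o(\log\rho)$, and a null set of signal matrices is excluded. The additive constants depend on the fixed channel matrices.

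\subsection{Related Works}

For one relay with correlated noise, compress-and-forward \cite{ceg} achieves the capacity to within a constant, for scalar channels \cite{zy} and for MIMO channels \cite{ay}. It is exactly optimal when the relay observation is a function of the input and the destination observation \cite{kim}. For many relays, constant-gap results are known when the noises are independent \cite{adt,nnc,zxyc}. The upper bounds of \cite{egn,gll} improve on the cut-set bound for one and two relays.

The closest earlier work with several relays and common interference is that of Sanderovich, Peleg and Shamai \cite{sps}. They found the scaling laws of three configurations with two single-antenna relays and one interferer. They used lattices, and showed that the cut-set bound is loose in one of the configurations. Guo, Draper and Yu \cite{gdy} recently proposed scalar modulo quantization for relay and diamond channels with perfectly correlated noises. We know of no earlier characterization for an arbitrary number of MIMO relays.

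Our proofs combine several existing ideas. Forwarding residues so that a common term cancels goes back to K\"orner and Marton \cite{km}, and is used in \cite{kp,sps,gdy}. Almost invariant spaces spanned by monomials are the basis of asymptotic interference alignment \cite{cj} and of its versions for static channels \cite{mot,sb}. Our scheme applies them to the quantizers instead of the transmitters. In that respect it is a real-valued relative of bandwidth-optimal repair in distributed storage \cite{repair,tyb}, where helper nodes align the data that the new node does not want. The converse uses the induction on critical subspaces of Bennett, Carbery, Christ and Tao \cite{bcct}, in the entropic form of \cite{cce}. Its exponent is the growth exponent of regularized Brascamp--Lieb constants \cite{maldague}. We include a proof of the version that we need.

\subsection{Notation}

Random vectors are bold, combiners are row vectors, and logarithms are to base two. We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max(x,0)$. The distance from a real $y$ to the nearest integer is $\langle y\rangle$. Dimensions are complex dimensions. The rank of a finitely generated additive subgroup of $\CC^m$ is the size of a basis over the integers. A term $O(1)$ is bounded independently of $\rho\ge2$, the link capacities, the block length and the code. ``Almost every'' refers to Lebesgue measure.

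\subsection{Organization of the Paper}

Section II gives the model and states the main theorem. Section III proves the upper bound, and Section IV presents quantization alignment. Section V evaluates the DoF in terms of the numbers of antennas. Section VI treats fading. Section VII gives numerical examples, and Section VIII concludes. The longer proofs are in the appendices.

\section{MIMO Gaussian Multiple-Relay Channel with Noise Correlation}

\subsection{System Model}

Node $0$ is the destination and has $r_0=d\ge0$ antennas. Node $k\in[K]$ is a relay with $r_k$ antennas. In each channel use, node $k$ observes
\begin{equation}
\bt Y_k=H_{Sk}\bt X+H_{Tk}\bt X_T+\bt N_k,\qquad k=0,\dots,K.
\end{equation}
Here $\bt X\in\CC^s$ is the input, $\bt X_T\sim\mathcal{CN}(\bt 0,\bt I_t)$ is the interference, and $\bt N_k\sim\mathcal{CN}(\bt 0,\sigma^2\bt I_{r_k})$ is background noise. The interference and the noises are independent of each other, of the message, and across time. We set $\rho=1/\sigma^2$ and $r_\Sigma=\sum_{k=0}^Kr_k$. Stacking the nodes gives the signal matrix $H_S\in\CC^{r_\Sigma\times s}$ and the interference matrix $H_T\in\CC^{r_\Sigma\times t}$. Except in Section VI, both are fixed and known to all nodes.

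In a code of length $n$, each codeword has energy at most $nP$, where $P>0$ is fixed. Relay $k$ sends an arbitrary function $W_k$ of $\bt Y_k^n$ that takes at most $2^{nC_k}$ values. The destination decodes from $\bt Y_0^n$ and $W=(W_1,\dots,W_K)$. The capacity $C$ is the supremum of the rates achievable with vanishing average error probability. The case $K=1$ is the model of \cite{ay}.

As in \cite{ay}, we let $C_k=\alpha_k\log\rho+o(\log\rho)$ with $\alpha_k\ge0$, and define
\begin{equation}
DoF(\alpha)=\lim_{\rho\to\infty}\frac{C}{\log\rho}.
\end{equation}
The existence of this limit is part of Theorem~\ref{thm_main}.

\subsection{Classical Upper and Lower Bounds}

For almost every $(H_S,H_T)$, the pre-log of the cut-set bound \cite{nit} is
\begin{equation}
DoF_{\rm cut}=\min_{\cS\subseteq[K]}\Big\{\sum_{k\in\cS}\alpha_k+\min\Big(s,\big(d+\sum_{k\in[K]\setminus\cS}r_k-t\big)^+\Big)\Big\}.
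\label{eq_cut}
\end{equation}

Compress-and-forward with joint decoding, or noisy network coding \cite{nnc}, achieves the rates $R$ that satisfy
\begin{equation}
R< I(\bt X;\bt Y_0,\widehat{\bt Y}_{\cS^c}|\Omega)+\sum_{k\in\cS}C_k-I(\bt Y_\cS;\widehat{\bt Y}_\cS|\bt X,\bt Y_0,\widehat{\bt Y}_{\cS^c},\Omega)
\label{eq_cf}
\end{equation}
for all $\cS\subseteq[K]$, where $\Omega$ is a time-sharing variable. We denote by $R_{CF}$ the supremum of these rates over all input distributions with power at most $P$ and all Gaussian quantizers. This means that, given $\Omega$, each $\widehat{\bt Y}_k$ is $\bt Y_k$ plus independent Gaussian noise.

\subsection{Problem Formulation}

The distributed zero-forcing combiners form the space
\begin{equation}
\cN=\{u=(u_0,\dots,u_K)\in\CC^{1\times r_\Sigma}:\ uH_T=0\},
\end{equation}
where $u_k$ is the part applied at node $k$.

\begin{definition}
For a subspace $U\subseteq\cN$, let $U_k=\{u_k:u\in U\}$. The \emph{profile} of $U$ is $(\dim U;\dim U_1,\dots,\dim U_K)$.
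\end{definition}

If each relay $k$ forwards $\dim U_k$ linear combinations of its antennas, the destination can form $\dim U$ combinations that are free of interference. There are finitely many profiles. Let $U^1,\dots,U^L$ contain one subspace of each profile, including $\{0\}$. Define
\begin{equation}
\Phi(\alpha)=\max_{p}\Big\{\sum_\ell p_\ell\dim U^\ell:\ \sum_\ell p_\ell\dim U^\ell_k\le\alpha_k\ \text{ for all }k\in[K]\Big\},
\label{eq_phi}
\end{equation}
where $p$ ranges over probability vectors. By linear programming duality,
\begin{equation}
\Phi(\alpha)=\min_{c\in[0,1]^K}\Big\{\sum_kc_k\alpha_k+\kappa(c)\Big\},\qquad
\kappa(c)=\max_{U\subseteq\cN}\Big\{\dim U-\sum_kc_k\dim U_k\Big\}.
\label{eq_dual}
\end{equation}
Duality first gives a minimum over all $c\ge0$. However, replacing $U$ by $\{u\in U:u_k=0\}$ lowers $\dim U$ by exactly $\dim U_k$ and enlarges no other projection. Hence lowering a weight $c_k>1$ to $1$ does not increase $\kappa$, which justifies \eqref{eq_dual}. Since $\kappa$ is piecewise linear, the minimum is attained on a finite set of vectors $c$ that does not depend on $\alpha$.

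\begin{definition}
Let $\FF$ be the algebraic closure in $\CC$ of the field generated over $\mathbb Q$ by the entries of $H_T$. The signal matrix $H_S$ is \emph{generic} if its entries are algebraically independent over $\FF$.
\end{definition}

Since $\FF$ is countable, for each $H_T$ almost every $H_S$ is generic.

\begin{theorem}\label{thm_main}
For every $H_T$, every generic $H_S$, and every $\alpha$,
\begin{equation}
DoF(\alpha)=\min\{s,\Phi(\alpha)\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Combine Theorems~\ref{thm_upper} and~\ref{thm_ach} below with the continuity of $\Phi$.
\end{IEEEproof}

It is useful to compare this with time-sharing among the subspaces $U^\ell$, which achieves
\[
\sum_\ell p_\ell\min\{s,\dim U^\ell\}.
\]
Large subspaces use the links most efficiently, but in any one channel use at most $s$ of their combinations are informative. Theorem~\ref{thm_main} says that the minimum with $s$ can be moved outside the average, and that nothing more is possible.

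\section{Upper Bound on Capacity}

To help the destination, a relay must also describe some interference. The following lemma limits how much the descriptions sent by different relays can overlap.

\begin{lemma}\label{lem_bl}
Let $E_0,\dots,E_K$ be subspaces of a finite-dimensional space $\cT$, and let $w_0,\dots,w_K\ge0$. Let $F$ be a real function on the subspaces of $\cT$, which may depend on $\rho$ and on the code, such that $F(\{0\})=0$ and
\begin{align}
0\le F(V)-F(V')&\le(\dim V-\dim V')\log\rho+O(1)\quad\text{for }V'\subseteq V,\label{eq_lip}\\
F(V)+F(V')&\le F(V\cap V')+F(V+V')+O(1).\label{eq_super}
\end{align}
The constants may depend on $V$ and $V'$. Suppose that
\begin{equation}
\sum_kw_k\dim(V\cap E_k)-\dim V\le\beta\quad\text{for all subspaces }V\subseteq\cT.
\label{eq_beta}
\end{equation}
Then $\sum_kw_kF(E_k)-F(\cT)\le\beta\log\rho+O(1)$.
\end{lemma}

\begin{IEEEproof} See Appendix~\ref{app_bl}. \end{IEEEproof}

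\begin{theorem}\label{thm_upper}
For all $H_S$ and $H_T$, we have $C\le\widehat C+O(1)$, where
\begin{equation}
\widehat C=\min\Big\{s\log\rho,\ \min_{c\in[0,1]^K}\Big[\sum_kc_kC_k+\kappa(c)\log\rho\Big]\Big\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Giving all observations and the interference to the destination yields $C\le s\log\rho+O(1)$. For the second term it suffices to treat one fixed $c$, since finitely many are needed. Put $w_0=1$ and $w_k=1-c_k$ for $k\in[K]$. In this proof, bold symbols denote sequences of length $n$, and $\bt Z=\bt X_T^n$.

Let $\cT=\CC^{1\times t}$, and let $E_k$ be the row space of $H_{Tk}$. For a subspace $V\subseteq\cT$, let $V\bt Z$ be the result of applying a basis of $V$ to each letter of $\bt Z$. Define
\begin{equation}
F(V)=\tfrac1nI(V\bt Z;\Xi),\qquad\Xi=(\bt X,\bt Y_0,W).
\end{equation}

We first check the hypotheses of Lemma~\ref{lem_bl}. Let $V'\subseteq V$, and split $\bt Z$ into orthonormal coordinates $\bt G'$ for $V'$, $\bt G$ for the complement of $V'$ in $V$, and $\bt G''$ for the rest. The variable $\Xi$ is a function of $\bt X$ and $H_T\bt Z+\bt N$, and $\bt X$ is independent of $(\bt Z,\bt N)$. Therefore
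\begin{align*}
n[F(V)-F(V')]=I(\bt G;\Xi|\bt G')&\le I(\bt G;H_T\bt Z+\bt N|\bt G',\bt G'')\\
&\le n(\dim V-\dim V')\log(1+\rho\|H_T\|^2),
\end{align*}
which gives \eqref{eq_lip}.

For general $V,V'$, take coordinates $\bt G_0$ for $V\cap V'$, and extend them by $\bt G_1$ to $V$ and by $\bt G_2$ to $V'$. Then
\[
n[F(V+V')+F(V\cap V')-F(V)-F(V')]=I(\bt G_1;\bt G_2|\bt G_0,\Xi)-I(\bt G_1;\bt G_2|\bt G_0).
\]
The last mutual information is $nO(1)$, because each letter of $(\bt G_0,\bt G_1,\bt G_2)$ is a fixed nondegenerate Gaussian vector. This gives \eqref{eq_super}.

By Fano's inequality, with $\epsilon_n\to0$,
\begin{align}
n(R-\epsilon_n)&\le I(\bt X;\bt Y_0)+H(W|\bt Y_0)-H(W|\bt X,\bt Y_0)\nonumber\\
&\le I(\bt X;\bt Y_0)+\sum_{k=1}^K\big[nc_kC_k+w_kH(W_k)\big]-H(W|\bt X,\bt Y_0).
\label{eq_fano}
\end{align}
Given $\bt X$, the message $W_k$ depends on $\bt Z$ only through $E_k\bt Z$. Hence
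\begin{align}
H(W_k)&=I(\bt X;W_k)+I(E_k\bt Z;W_k|\bt X)+H(W_k|\bt X,\bt Z)\nonumber\\
&\le I(\bt X;\bt Y_k)+nF(E_k)+H(W_k|\bt X,\bt Z).
\label{eq_single}
\end{align}
Given $(\bt X,\bt Z)$, the observations of the nodes are independent. Also, $I(\bt Z;\bt X,\bt Y_0)=I(E_0\bt Z;\bt X,\bt Y_0)\le nF(E_0)$. Hence
\begin{align}
H(W|\bt X,\bt Y_0)&=I(\bt Z;W|\bt X,\bt Y_0)+\sum_{k=1}^KH(W_k|\bt X,\bt Z)\nonumber\\
&\ge nF(\cT)-nF(E_0)+\sum_{k=1}^KH(W_k|\bt X,\bt Z).
\label{eq_joint}
\end{align}
Finally, $\bt Y_k$ has bounded power and its noise has covariance $H_{Tk}H_{Tk}^\dagger+\sigma^2\bt I$, so
\begin{equation}
I(\bt X;\bt Y_k)\le n\big[(r_k-\dim E_k)\log\rho+O(1)\big].
\label{eq_direct}
\end{equation}

Substitute \eqref{eq_single}--\eqref{eq_direct} into \eqref{eq_fano}. The terms $H(W_k|\bt X,\bt Z)$ can be dropped because $w_k\le1$. Lemma~\ref{lem_bl} then gives
\begin{equation}
R-\epsilon_n\le\sum_{k=1}^Kc_kC_k+\max_V\Big\{\sum_{k=0}^Kw_ka_k(V)-\dim V\Big\}\log\rho+O(1),
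\label{eq_almost}
\end{equation}
where $a_k(V)=r_k-\dim E_k+\dim(V\cap E_k)$. This is the dimension of $A_k=\{u_k:u_kH_{Tk}\in V\}$.

For a given $V$, let $U$ be the kernel of the map $u\mapsto uH_T$ from $A_0\oplus\dots\oplus A_K$ to $V$. Then $U\subseteq\cN$, $\dim U\ge\sum_ka_k(V)-\dim V$, and $\dim U_k\le a_k(V)$. Consequently
\[
\sum_{k=0}^Kw_ka_k(V)-\dim V\le\dim U-\sum_{k=1}^Kc_k\dim U_k\le\kappa(c).
\]
Together with \eqref{eq_almost}, this proves the theorem.
\end{IEEEproof}

\section{Quantization Alignment}

\subsection{An Example}

Let $d=0$ and $s=t=1$, and let three single-antenna relays observe $Y_k=g_kX+X_T+N_k$. The differences $Y_1-Y_2$ and $Y_2-Y_3$ are free of interference, but they are essentially multiples of each other. Forwarding all three observations is therefore no better than forwarding two.

Suppose instead that each relay forwards $\re(\theta Y_k)$ modulo one, for a large common $\theta$. Up to noise, the destination obtains
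\[
\re\big(\theta(g_1-g_2)X\big)\quad\text{and}\quad\re\big(\theta(g_2-g_3)X\big)\pmod 1 .
\]
If the two coefficients have an irrational ratio, these residues are almost independent. Three forwarded residues then yield two useful ones.

In general, residues can be combined only with integer coefficients, while the combiners in $U$ have complex coefficients. We therefore replace $U$ by a subgroup with almost the same profile.

\subsection{Aligned Subgroups}

We may assume that each $U^\ell$ has a basis with entries in $\FF$. Indeed, the bases with a given profile are the solutions of a system of polynomial equations and inequations over $\FF$. By the Nullstellensatz, such a system has a solution over $\FF$ if it has one over $\CC$.

\begin{lemma}\label{lem_align}
Let $U\subseteq\cN$ have a basis with entries in $\FF$, and let $\epsilon>0$. There exist an integer $D\ge1$ and a finitely generated subgroup $\Gamma\subseteq U\cap\FF^{1\times r_\Sigma}$ such that
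\begin{enumerate}
\item $\rank\Gamma=D\dim U$;
\item $\Gamma_k=\{\gamma_k:\gamma\in\Gamma\}$ has rank at most $(1+\epsilon)D\dim U_k$ for each $k\in[K]$;
\item $\rank(\Gamma\cap U')\le D\dim U'$ for every subspace $U'\subseteq\CC^{1\times r_\Sigma}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $b_1,\dots,b_m$ be the basis. For each $k$, choose a basis of $U_k$ among the blocks $b_{1k},\dots,b_{mk}$, and expand all of these blocks in it. Let $\Lambda\subset\FF$ be the finite set of all coefficients that occur.

Let $\mathcal M_j$ be the additive group generated by the products of at most $j$ elements of $\Lambda$, including the empty product. Its rank $D_j$ satisfies $1\le D_j\le(j+1)^{|\Lambda|}$. Since this growth is polynomial, some $j$ has $D_{j+1}\le(1+\epsilon)D_j$. Take $D=D_j$ and $\Gamma=\sum_i\mathcal M_jb_i$.

Property 1 is immediate. The coordinates of an element of $\Gamma_k$ in the chosen basis of $U_k$ lie in $\mathcal M_{j+1}$, which gives Property 2. A vector of $U\cap U'$ is determined by a fixed set of at most $\dim U'$ of its coordinates in the basis $(b_i)$. On $\Gamma$ these coordinates lie in $\mathcal M_j$, which gives Property 3.
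\end{IEEEproof}

\subsection{Relaying Scheme}

Assume $\Phi=\Phi(\alpha)>0$. Fix $\epsilon\in(0,1)$ and an optimal $p$ in \eqref{eq_phi}. Apply Lemma~\ref{lem_align} to each nonzero $U^\ell$ to obtain $\Gamma^\ell$ and $D_\ell$. Fix integer bases $\mathcal B^\ell$ of $\Gamma^\ell$ and $\mathcal B^\ell_k$ of $\Gamma^\ell_k$. Each $\gamma\in\mathcal B^\ell$ has expansions
\[
\gamma_k=\sum_{g\in\mathcal B^\ell_k}n_{\gamma kg}\,g,\qquad k\in[K],
\]
with integer coefficients. Let $A\ge1$ be an integer that bounds $\sum_{k,g}|n_{\gamma kg}|$ for all $\ell$ and $\gamma$.

Next fix an integer $q\ge4$, and set
\begin{equation}
Q=4Aq,\qquad\eta=\frac{1-\epsilon}{1+\epsilon},\qquad
J_\ell=\Big\lfloor\frac{\eta\,p_\ell\log\rho}{D_\ell\log Q}\Big\rfloor,\q\lambda=\frac{\rho}{(\log\rho)^2}.
\end{equation}
Draw multipliers $\theta_{\ell j}\sim\mathcal{CN}(0,\lambda)$ independently, for all $\ell$ and $j\in[J_\ell]$. They are part of the code and are common to all nodes. Everything else is fixed before $\rho\to\infty$.

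\emph{Relays.} In each channel use, relay $k$ computes
\[
\re(\theta_{\ell j}\,g\bt Y_k)\bmod1\qquad\text{for all }\ell,\ j\in[J_\ell],\ g\in\mathcal B_k^\ell .
\]
It rounds each value to the nearest multiple of $1/Q$ modulo one, and forwards the results. By Property 2, this takes at most
\[
\sum_\ell J_\ell(1+\epsilon)D_\ell\dim U_k^\ell\,\log Q\le(1-\epsilon)\alpha_k\log\rho
\]
bits, which is at most $C_k$ for large $\rho$.

\emph{Destination.} For each $\ell$, $j$ and $\gamma\in\mathcal B^\ell$, the destination combines the forwarded values with the integer coefficients $n_{\gamma kg}$, and adds $\re(\theta_{\ell j}\gamma_0\bt Y_0)$. Since $\gamma H_T=0$, the result is
\begin{equation}
\re(\theta_{\ell j}\gamma H_S\bt X)+\re(\theta_{\ell j}\gamma\bt N)+e_{\ell j\gamma}\pmod1,
\label{eq_eff}
\end{equation}
where the rounding error satisfies $|e_{\ell j\gamma}|\le A/(2Q)=1/(8q)$. The interference cancels exactly. The number of residues in \eqref{eq_eff} is
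\begin{equation}
M=\sum_\ell J_\ell D_\ell\dim U^\ell=\frac{\eta\,\Phi\log\rho}{\log Q}+O(1).
\label{eq_M}
\end{equation}

It remains to show that these residues are almost all informative, until the input is resolved to the noise level.

\begin{lemma}\label{lem_coll}
Let $H_S$ be generic and let $v>0$ be fixed. Let $\bt z\sim\mathcal{CN}(\bt0,v\bt I_s)$ be independent of the multipliers. Then, for large $\rho$,
\begin{equation}
\Pr\Big\{\big\langle\re(\theta_{\ell j}\gamma H_S\bt z)\big\rangle\le\tfrac1{2q}\ \text{ for all }\ell,\ j\in[J_\ell],\ \gamma\in\mathcal B^\ell\Big\}
\le O(1)\Big[\Big(\frac3q\Big)^M+\frac{6^M}{\lambda^s}\Big].
\label{eq_coll}
\end{equation}
\end{lemma}

\begin{IEEEproof} See Appendix~\ref{app_coll}. \end{IEEEproof}

\begin{theorem}\label{thm_ach}
If $H_S$ is generic, then $\liminf_{\rho\to\infty}C/\log\rho\ge\min\{s,\Phi(\alpha)\}$.
\end{theorem}

\begin{IEEEproof}
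Fix $0<\delta<\min\{s,\Phi\}$. By \eqref{eq_M}, the right side of \eqref{eq_coll} is $\rho^{-\mu+o(1)}$, where
\[
\mu=\min\Big\{\eta\Phi\frac{\log(q/3)}{\log(4Aq)},\ s-\eta\Phi\frac{\log6}{\log(4Aq)}\Big\}.
\]
Choose first $\epsilon$, which fixes $A$, and then $q$, so that $\mu>\delta$.

Draw a constellation of $\lfloor\rho^\delta\rfloor$ points independently from $\mathcal{CN}(\bt0,\frac P{2s}\bt I_s)$, and send a uniformly chosen point in one channel use. The destination looks for a unique point $\bt x$ such that every $\re(\theta_{\ell j}\gamma H_S\bt x)$ is within $1/(4q)$ of \eqref{eq_eff}, modulo one.

The transmitted point passes this test unless some noise term in \eqref{eq_eff} exceeds $1/(8q)$ in magnitude. That event has vanishing probability, because the sum of the squares of the noise terms has mean $O(M\lambda\sigma^2)=O(1/\log\rho)$. If another point also passes, the difference of the two points satisfies the event in Lemma~\ref{lem_coll}, with $v=P/s$. By the union bound, the error probability averaged over the ensemble tends to zero.

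By Markov's inequality, the constellation has average power at most $P$ with probability at least $1/2$. Hence there are multipliers and a constellation that meet the power constraint and have vanishing error probability. Fix them. The channel from the transmitted point to its estimate is discrete and memoryless. By Fano's inequality, its mutual information under a uniform input is at least $(\delta-o(1))\log\rho$. The channel coding theorem with an input cost completes the proof.
\end{IEEEproof}

The relays in this scheme act symbol by symbol and never use the codebook. The error bound also holds for every value of $\bt X_T$. Theorem~\ref{thm_ach} therefore remains valid for i.i.d.\ interference of any distribution and any power.

\subsection{Multiuser Uplink}

Suppose that the $s$ transmit antennas belong to $m$ users with independent messages. User $i$ has $s_i\ge1$ antennas and power $P$.

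\begin{corollary}\label{cor_mac}
For every $H_T$ and every generic $H_S$, the DoF region consists of the vectors $(\delta_1,\dots,\delta_m)$ with
\[
0\le\delta_i\le s_i\quad\text{for all }i,\qquad\sum_i\delta_i\le\Phi(\alpha).
\]
\end{corollary}

\begin{IEEEproof}
The individual bounds are immediate, and the sum bound is Theorem~\ref{thm_upper} for cooperating users.

Take a point that satisfies the upper bounds strictly. Give user $i$ an independent Gaussian constellation of size $\lfloor\rho^{\delta_i}\rfloor$, with variance $P/(2ms)$ per antenna. Consider a competing tuple that differs from the transmitted one in exactly the users of a set $\mathcal A$. The corresponding columns of $H_S$ form a generic matrix, so Lemma~\ref{lem_coll} applies with $s$ replaced by $\sum_{i\in\mathcal A}s_i$. Since $\sum_{i\in\mathcal A}\delta_i<\min\{\sum_{i\in\mathcal A}s_i,\Phi\}$, the union bound vanishes for suitable $\epsilon$ and $q$. The proof ends as before, with the coding theorem for the multiple-access channel.
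\end{IEEEproof}

\section{DoF as a Function of the Numbers of Antennas}

The matrices $H_T$ that admit a given profile form a constructible set, so either this set or its complement is null. Hence, for almost every channel, the DoF depends only on $\alpha$ and the numbers of antennas. For $K=1$, the program \eqref{eq_phi} gives
\[
\Phi(\alpha)=(d-t)^++\min\{\alpha_1,r_1,(r_1+d-t)^+\},
\]
which recovers the DoF theorem of \cite{ay}. If $d\ge t$, the destination cancels the interference by itself, and $\Phi(\alpha)=d-t+\sum_k\min\{\alpha_k,r_k\}$.

In the rest of this section we assume that
\[
\tau\triangleq t-d\ge1 .
\]
This is the number of interference dimensions that the destination cannot cancel.

\begin{corollary}\label{cor_single}
Let there be $K>\tau$ single-antenna relays, ordered so that $\alpha_1\ge\dots\ge\alpha_K$. For almost every $(H_S,H_T)$,
\begin{equation}
DoF(\alpha)=DoF_{\rm cut}=\min\Big\{s,\sum_{k=\tau+1}^K\min\{\alpha_k,1\}\Big\}.
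\end{equation}
\end{corollary}

\begin{IEEEproof} See Appendix~\ref{app_cor}. \end{IEEEproof}

Thus the interference costs the $\tau$ best links, and each bit on the remaining links buys one bit until saturation. Compress-and-forward with Gaussian quantization is far less efficient.

\begin{theorem}\label{thm_cf}
In the setting of Corollary~\ref{cor_single}, for almost every $(H_S,H_T)$,
\begin{equation}
R_{CF}\le\frac{s}{s+\tau}\sum_{k=1}^KC_k+O(1).
\end{equation}
\end{theorem}

\begin{IEEEproof} See Appendix~\ref{app_cf}. \end{IEEEproof}

For $s=1$, $K=2\tau$ and $\alpha_k=1/\tau$, the DoF is $1$, while $R_{CF}$ has pre-log at most $2/(\tau+1)$. The ratio is unbounded as $\tau$ grows.

For relays with several antennas, the cut-set bound can fail as well.

\begin{corollary}\label{cor_multi}
Let all relays have $r<\tau$ antennas and the same link pre-log $\alpha_1$. Suppose that $Kr(\tau-r)\ge\tau^2$, or that $(K,r,\tau)=(3,2,3)$. For almost every $(H_S,H_T)$,
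\begin{equation}
DoF(\alpha)=\min\Big\{s,\Big(K-\frac\tau r\Big)\min\{\alpha_1,r\}\Big\}.
\label{eq_multi}
\end{equation}
\end{corollary}

\begin{IEEEproof} See Appendix~\ref{app_cor}. \end{IEEEproof}

For $\alpha_1\le1$, the bound \eqref{eq_cut} equals $\min\{s,(K-\lfloor\tau/r\rfloor)\alpha_1\}$. It is strictly larger than \eqref{eq_multi} whenever $r$ does not divide $\tau$ and the DoF lies strictly between $0$ and $s$. The reason is that different relays see the interference through different subspaces, and only what they have in common can be aligned.

\section{Constant Gap Characterization under Fading}

Now let the entries of $H_S$ be i.i.d.\ $\mathcal{CN}(0,1)$, drawn afresh in each channel use and known only to the destination. The matrix $H_T$ stays fixed and arbitrary. This describes a moving source and stationary interferers.

In this model, alignment needs no arithmetic. All relays can apply the same linear filters in time. The interference stays aligned because its channel is constant, and the signal does not because its channel varies.

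\begin{theorem}\label{thm_gap}
In the fading model, for every $H_T$ there is a constant $G$, which depends only on $H_T$, $P$ and the numbers of antennas, such that
\begin{equation}
|C-\widehat C|\le G\qquad\text{for all }\rho\ge2\text{ and all }C_1,\dots,C_K\ge0.
\end{equation}
\end{theorem}

\begin{IEEEproof} See Appendix~\ref{app_gap}. \end{IEEEproof}

\section{Numerical Examples}

Table~\ref{tab} evaluates the formulas of Section V for identical relays. In the first two rows the cut-set bound is tight and Gaussian compress-and-forward is strictly suboptimal. The first row is the example of Section IV-A. In the last two rows the cut-set bound is loose. In all four rows $r\le\tau$, so no single relay gives any DoF.

\begin{table}[h]
\centering
\caption{DoF for almost every channel with $K$ identical relays}
\label{tab}
\begin{tabular}{ccccc|ccc}
$K$&$r$&$t-d$&$s$&$\alpha_1$&Gaussian compress-and-forward&$DoF$&$DoF_{\rm cut}$\\\hline
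3&1&1&1&$1/2$&$\le3/4$&$1$&$1$\\
20&1&10&1&$1/10$&$\le2/11$&$1$&$1$\\
3&2&3&2&$1/2$&--&$3/4$&$1$\\
8&4&6&4&$1/2$&--&$13/4$&$7/2$
\end{tabular}
\end{table}

\section{Conclusion}

This paper determines the DoF gained by pooling the antennas of any number of rate-limited relays against a common interference. The answer is a linear program over zero-forcing subspaces, and under fading the same program gives the capacity to within a constant. With one relay it is enough to choose the right combiner before quantizing. With many relays the quantizers themselves must be aligned, and the gain from doing so can be arbitrarily large.

Two questions remain for static channels. One is the DoF for nongeneric signal matrices, where Theorem~\ref{thm_upper} still holds but need not be tight. The other is the true size of the $o(\log\rho)$ term.

\appendices

\section{Proof of Lemma~\ref{lem_bl}}\label{app_bl}

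We use induction on $\dim\cT$. The case $\dim\cT=0$ is trivial.

The pairs $(w,\beta)$ with $w\ge0$ that satisfy \eqref{eq_beta} form a polyhedron in $\mathbb R^{K+2}$, because only finitely many of the constraints are distinct. The choice $V=\{0\}$ gives $\beta\ge0$, so the polyhedron contains no line. Each of its points is therefore a convex combination of vertices plus a recession direction $(w',\beta')$. Such a direction satisfies $w'\ge0$ and $\sum_kw'_k\dim E_k\le\beta'$. By \eqref{eq_lip}, it follows that $\sum_kw'_kF(E_k)\le\beta'\log\rho+O(1)$. So it suffices to prove the lemma when $(w,\beta)$ is a vertex.

Suppose first that \eqref{eq_beta} is not tight for any $V$ other than $\{0\}$ and $\cT$. A vertex has $K+2$ linearly independent tight constraints, so at most one weight, say $w_k$, is nonzero. Then
\[
w_kF(E_k)-F(\cT)\le(w_k-1)F(E_k)\le(w_k-1)^+\dim E_k\,\log\rho+O(1).
\]
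The choices $V=E_k$ and $V=\{0\}$ in \eqref{eq_beta} show that $(w_k-1)^+\dim E_k\le\beta$, as required.

Suppose now that \eqref{eq_beta} is tight for some $V$ other than $\{0\}$ and $\cT$. The subspaces $E_k\cap V$ of $V$ satisfy \eqref{eq_beta}. By induction,
\begin{equation}
\sum_kw_kF(E_k\cap V)-F(V)\le\beta\log\rho+O(1).
\label{eq_sub}
\end{equation}
On $\cT/V$, consider the function $V'/V\mapsto F(V')-F(V)$, which satisfies \eqref{eq_lip} and \eqref{eq_super}, and the subspaces $(E_k+V)/V$. For $V'\supseteq V$, the modular law gives
\[
\dim\big(V'\cap(E_k+V)\big)-\dim V=\dim(V'\cap E_k)-\dim(V\cap E_k).
\]
Subtracting the tight constraint for $V$ from the constraint for $V'$ shows that \eqref{eq_beta} holds on $\cT/V$ with $0$ in place of $\beta$. By induction,
\begin{equation}
\sum_kw_k\big[F(E_k+V)-F(V)\big]-\big[F(\cT)-F(V)\big]\le O(1).
\label{eq_quot}
\end{equation}
Adding \eqref{eq_sub} and \eqref{eq_quot} and using \eqref{eq_super} proves the claim. The argument involves finitely many subspaces, chosen independently of $F$, so the constants are uniform. \hfill$\blacksquare$

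\section{Proof of Lemma~\ref{lem_coll}}\label{app_coll}

We first record the only property of a generic matrix that we use. Let $B\in\FF^{\nu\times r_\Sigma}$ have rank $\nu\le s$. The determinant of the first $\nu$ columns of $BH_S$ is a nonzero polynomial over $\FF$ in the entries of $H_S$, so it does not vanish. Thus:
\begin{equation}
\text{any }\nu\le s\text{ linearly independent vectors of }\FF^{1\times r_\Sigma}\text{ have independent images under }H_S.
\label{eq_gen}
\end{equation}

The Fej\'er kernel $\sin^2(\pi qy)/(q\sin^2\pi y)$ is nonnegative, and is at least $4q/\pi^2>q/3$ when $\langle y\rangle\le1/(2q)$. Hence
\[
\bt 1\big\{\langle y\rangle\le\tfrac1{2q}\big\}\le\frac3q\sum_{|n|<q}\Big(1-\frac{|n|}q\Big)e^{2\pi\mathrm iny}.
\]
Apply this to each of the $M$ residues and expand the product. Let
\[
\mathcal C^\ell=\Big\{\sum_{\gamma\in\mathcal B^\ell}n_\gamma\gamma:\ n_\gamma\in\mathbb Z,\ |n_\gamma|<q\Big\}.
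\]
The terms of the expansion are indexed by the tuples $\xi=(\xi_{\ell j})$ with $\xi_{\ell j}\in\mathcal C^\ell$. Each term has a coefficient between $0$ and $(3/q)^M$. Averaging first over the multipliers and then over $\bt z$ gives
\begin{align*}
\psi(\xi)&\triangleq\EE\exp\Big(2\pi\mathrm i\sum_{\ell,j}\re(\theta_{\ell j}\xi_{\ell j}H_S\bt z)\Big)
=\EE\exp\Big(-\pi^2\lambda\sum_{\ell,j}|\xi_{\ell j}H_S\bt z|^2\Big)\\
&=\det\Big(\bt I_s+\pi^2v\lambda\sum_{\ell,j}(\xi_{\ell j}H_S)^\dagger(\xi_{\ell j}H_S)\Big)^{-1}>0 .
\end{align*}
The probability in \eqref{eq_coll} is therefore at most $(3/q)^M\sum_\xi\psi(\xi)$.

Let $\nu(\xi)$ be the dimension of the span of the vectors $\xi_{\ell j}$, and put $\nu'=\min\{\nu(\xi),s\}$. By \eqref{eq_gen}, some $\nu'$ of the vectors $\xi_{\ell j}H_S$ are linearly independent. They come from a finite set that does not depend on $\rho$, so their Gram determinant is bounded away from zero. Dropping the other vectors from the determinant gives
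\begin{equation}
\psi(\xi)\le O(1)\,\lambda^{-\min\{\nu(\xi),s\}} .
\label{eq_psi}
\end{equation}

There are at most $(2q)^M$ tuples. Those with $\nu(\xi)\ge s$ thus contribute at most $O(1)(2q)^M\lambda^{-s}$ to $\sum_\xi\psi(\xi)$.

Now fix $\nu<s$. The span $U'$ of a tuple with $\nu(\xi)=\nu$ is generated by $\nu$ elements of $\bigcup_\ell\mathcal C^\ell$, so there are $O(1)$ possibilities for $U'$. By Property 3 of Lemma~\ref{lem_align}, the group $\Gamma^\ell\cap U'$ has rank at most $\nu D_\ell$. Its elements are determined by a fixed set of at most $\nu D_\ell$ of the coordinates $n_\gamma$. Hence $|\mathcal C^\ell\cap U'|\le(2q)^{\nu D_\ell}$. Since $2q\le Q$ and $\sum_\ell p_\ell\le1$, the number of tuples in $U'$ is at most
\[
(2q)^{\nu\sum_\ell J_\ell D_\ell}\le\rho^{\eta\nu}\le\lambda^\nu
\]
for large $\rho$. By \eqref{eq_psi}, the tuples with $\nu(\xi)<s$ contribute $O(1)$ in total. Multiplying the two contributions by $(3/q)^M$ gives \eqref{eq_coll}. \hfill$\blacksquare$

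\section{Proofs of Corollaries~\ref{cor_single} and~\ref{cor_multi}}\label{app_cor}

Almost every $H_{T0}$ has rank $d$. Let the columns of $B_0\in\CC^{t\times\tau}$ span its right null space, and put $B_k=H_{Tk}B_0$ for $k\in[K]$. A vector $(u_1,\dots,u_K)$ extends to an element of $\cN$ if and only if $\sum_{k\ge1}u_kB_k=0$, and the extension is unique. So $\Phi$ is unchanged if we delete the destination antennas and replace $H_{Tk}$ by $B_k\in\CC^{r_k\times\tau}$. It suffices to evaluate $\Phi$ for almost every $(B_1,\dots,B_K)$.

\emph{Corollary~\ref{cor_single}.} Any $\tau$ of the rows $B_k$ are linearly independent. Put $\bar\alpha_k=\min\{\alpha_k,1\}$ and $\bar\alpha_{K+1}=0$.

An element of $\cN$ is determined by its coordinates $k>\tau$. Hence $\dim U\le\sum_{k>\tau}\dim U_k$ for all $U$, and $\Phi\le\sum_{k>\tau}\bar\alpha_k$.

Conversely, for $j>\tau$, the elements of $\cN$ supported on relays $1,\dots,j$ form a subspace of dimension $j-\tau$. Give it weight $\bar\alpha_j-\bar\alpha_{j+1}$, and give the remaining weight to $\{0\}$. This is feasible in \eqref{eq_phi} and has value $\sum_{k>\tau}\bar\alpha_k$.

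Finally, in \eqref{eq_cut} it is best to leave the relays with the largest $\alpha_k$ outside $\cS$. Minimizing over their number gives the stated formula.

\emph{Corollary~\ref{cor_multi}.} Let $E_k\subseteq\CC^{1\times\tau}$ now denote the $r$-dimensional row space of $B_k$. We claim that, for almost every choice,
\begin{equation}
\sum_{k=1}^K\dim(V\cap E_k)\le\frac{Kr}\tau\dim V\quad\text{for all subspaces }V.
\label{eq_stable}
\end{equation}
For three generic planes in $\CC^3$ this is immediate: a line lies in at most two of them, and a plane coincides with at most one.

Otherwise assume $Kr(\tau-r)\ge\tau^2$. Only subspaces of dimension $0<m<\tau$ need to be considered. Fix integers $e_k\ge(r+m-\tau)^+$ whose average exceeds $rm/\tau$. For a fixed $V$ of dimension $m$, the $r$-dimensional subspaces that meet $V$ in dimension $e$ have codimension $f(e)=e(\tau-r-m+e)$ in the Grassmannian. The function $f$ is convex and strictly increasing for $e\ge(r+m-\tau)^+$, and $rm/\tau$ lies in this range. Thus
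\[
\sum_kf(e_k)>Kf\Big(\frac{rm}\tau\Big)=\frac{Kr(\tau-r)}{\tau^2}\,m(\tau-m)\ge m(\tau-m).
\]
The subspaces $V$ form a family of dimension $m(\tau-m)$. So the tuples $(E_1,\dots,E_K)$ for which some $V$ has intersection dimensions $(e_k)$ form a set of positive codimension. This proves \eqref{eq_stable}.

Given $U\subseteq\cN$, put $V=\sum_kU_kB_k$. Then $U$ lies in the kernel of a surjection from $\bigoplus_kU_k$ to $V$, and $\dim U_k\le\dim(V\cap E_k)$. By \eqref{eq_stable},
\[
\dim U\le\sum_k\dim U_k-\dim V\le\Big(1-\frac\tau{Kr}\Big)\sum_k\dim U_k .
\]
Hence $\Phi\le(K-\tau/r)\min\{\alpha_1,r\}$. Equality is attained by giving weight $\min\{\alpha_1,r\}/r$ to $U=\cN$, which has dimension $Kr-\tau$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm_cf}}\label{app_cf}

Assume that any $t$ rows of $H_T$ are linearly independent. Condition on a value of $\Omega$, and let $P_\Omega$ be the input power. Write $\widetilde{\bt Y}=(\bt Y_0,\widehat{\bt Y}_{[K]})$.

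Let $a_i$ be the reciprocal of the total variance of background and quantization noise in the $i$th entry of $\widetilde{\bt Y}$. Order the entries so that $a_1\ge a_2\ge\cdots$, with the $d$ destination antennas first. Put $b_i=\log(1+a_i)$, and $b_i=0$ for $i>r_\Sigma$.

Let $H=[H_S\ H_T]$. The $i$th eigenvalue of $H^\dagger\operatorname{diag}(a)H$ is at most $\|H\|^2a_i$, and the covariance of $(\bt X,\bt X_T)$ is at most $(1+P_\Omega)\bt I$. For any input distribution, the maximum entropy bound therefore gives
\[
I(\bt X,\bt X_T;\widetilde{\bt Y})\le\sum_{i=1}^{s+t}b_i+(s+t)\log(1+P_\Omega)+O(1).
\]
The first $t$ entries of $\widetilde{\bt Y}$ see $\bt X_T$ through one of finitely many invertible matrices, so
\[
I(\bt X_T;\widetilde{\bt Y}|\bt X)\ge\sum_{i=1}^tb_i-O(1).
\]
Also $I(\bt X_T;\bt Y_0|\bt X)\le\sum_{i=1}^db_i+O(1)$. It follows that
\begin{align*}
I(\bt X;\widetilde{\bt Y})&\le sb_t+(s+t)\log(1+P_\Omega)+O(1),\\
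I(\bt Y_{[K]};\widehat{\bt Y}_{[K]}|\bt X,\bt Y_0)&\ge I(\bt X_T;\widehat{\bt Y}_{[K]}|\bt X,\bt Y_0)\ge\tau b_t-O(1).
\end{align*}

Average over $\Omega$, using Jensen's inequality for the power term. Since $H_{T0}$ has rank $d$, we have $I(\bt X;\bt Y_0|\Omega)=O(1)$. The choices $\cS=\emptyset$ and $\cS=[K]$ in \eqref{eq_cf} now give
\[
R\le s\,\EE b_t+O(1),\qquad R\le\sum_kC_k-\tau\,\EE b_t+O(1).
\]
Eliminating $\EE b_t$ proves the theorem. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm_gap}}\label{app_gap}

\emph{Upper bound.} We have $I(\bt X^n;\bt Y_0^n,W|H_S^n)\le I(\bt X^n,H_S^n;\bt Y_0^n,W)$. The proof of Theorem~\ref{thm_upper} applies to the right side, with $(\bt X^n,H_S^n)$ in place of $\bt X^n$. It uses only that the received signal has bounded power and is independent of the interference and the noise. The bound $s\log\rho+O(1)$ follows from the capacity of the point-to-point fading channel.

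\emph{A scheme for rational weights.} Let $p$ be a probability vector whose entries are multiples of $1/m$. Put
\[
\varphi(p)=\sum_\ell p_\ell\dim U^\ell,\qquad\alpha_k(p)=\sum_\ell p_\ell\dim U_k^\ell .
\]
Form a list $U^{(1)},\dots,U^{(m)}$ in which $U^\ell$ appears $mp_\ell$ times. Let $f_1,\dots,f_m$ be the rows of an $m\times m$ Cauchy matrix $(f_{ji})$, all of whose square submatrices are invertible. The source uses i.i.d.\ Gaussian inputs, and the nodes work on blocks of $m$ channel uses.

For each $j$ and each $g$ in a basis of $U_k^{(j)}$, relay $k$ computes $\sum_if_{ji}\,g\bt Y_k(i)$. It quantizes the real and imaginary parts uniformly with step $\sigma$. Each such value has bounded variance, so its quantization has entropy at most $\log\rho+O(1)$. Averaged over the random codebook, the quantized values are i.i.d.\ across blocks and can be compressed losslessly. Relay $k$ thus needs rate $\alpha_k(p)\log\rho+O(1)$, and sends nothing if $\alpha_k(p)=0$.

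For each $j$ and each $u$ in a basis of $U^{(j)}$, the destination obtains
\begin{equation}
\sum_{i=1}^mf_{ji}\,uH_S(i)\bt X(i)
\label{eq_fade}
\end{equation}
up to an error with second moment $O(\sigma^2)$. The interference cancels because $uH_T=0$ at all times. Let $\Psi$ be the matrix that maps the $ms$ inputs of the block to the values \eqref{eq_fade}.

\emph{Rank of $\Psi$.} The rows of $\Psi$ are indexed by a basis of
\[
\mathcal U=\bigoplus_jf_j\otimes U^{(j)}\subseteq\CC^{1\times m}\otimes\CC^{1\times r_\Sigma}.
\]
Each of the $s$ columns of time $i$ is a linear functional on $\mathcal U$ that depends only on the $i$th block of coordinates. As $H_S(i)$ varies, these columns range independently over all such functionals.

We use Rado's theorem \cite{rado}: the largest rank of vectors $x_j\in L_j$, $j\in[N]$, chosen from given subspaces $L_j$, is
\[
\min_{\mathcal A\subseteq[N]}\Big\{N-|\mathcal A|+\dim\sum_{j\in\mathcal A}L_j\Big\}.
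\]
It shows that the largest rank of $\Psi$ is
\[
\min_{\mathcal I\subseteq[m]}\big\{s(m-|\mathcal I|)+\dim\mathcal U|_{\mathcal I}\big\},
\]
where $\mathcal U|_{\mathcal I}$ is the projection of $\mathcal U$ onto the blocks in $\mathcal I$. Any $|\mathcal I|$ of the vectors $f_j$ remain independent when restricted to $\mathcal I$. Choosing those with the largest $\dim U^{(j)}$ gives $\dim\mathcal U|_{\mathcal I}\ge|\mathcal I|\varphi(p)$. Hence the largest rank is at least $\nu=m\min\{s,\varphi(p)\}$.

So some $\nu\times\nu$ submatrix $\Psi_0$ has a determinant that is a nonzero polynomial in the fading coefficients. For Gaussian coefficients this implies $\EE\log|\det\Psi_0|>-\infty$. Condition on the inputs outside the columns of $\Psi_0$, and bound the entropy of the error by its second moment. The mutual information per block is then at least
\[
\nu\log\rho+\EE\log|\det\Psi_0|^2-O(1).
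\]
The rate $\min\{s,\varphi(p)\}\log\rho-O(1)$ is therefore achievable.

\emph{Uniformity.} The hyperplane $\varphi(p)=s$ cuts the probability simplex into at most two rational polytopes, and $\min\{s,\varphi(p)\}$ is linear on each. Let $G_0$ bound the $O(1)$ terms of the schemes at their finitely many vertices.

Given the link capacities, put $\alpha_k=(C_k-G_0)^+/\log\rho$, and let $p$ be optimal for $\Phi(\alpha)$. Write $p$ as a convex combination of the vertices of its polytope, and time-share the corresponding schemes. Relay $k$ is silent if $\alpha_k=0$, and otherwise needs rate at most $\alpha_k\log\rho+G_0=C_k$. By \eqref{eq_dual} and $c_k\le1$, the rate achieved is at least
\[
\min\{s,\Phi(\alpha)\}\log\rho-G_0\ge\widehat C-(K+1)G_0 .
\]
This completes the proof. \hfill$\blacksquare$

\end{document}
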